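# How far apart are the classes of chip-firing lattices?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnien proved that abelian sandpiles generate strictly fewer lattices than chip-firing games. Pham and Phan proved that acyclic games generate fewer still. We determine the size of these gaps. The numbers of lattices of height $n$ generated by acyclic games, sandpiles and arbitrary games are $2^{cn^3-\Theta(n^2\log n)}$ with $c=1/3$, $1/2$ and $1$ respectively. We refine Magnien's inclusion to an infinite strict hierarchy, indexed by the number of asymmetric pairs of vertices, and we count each level. Every step of the hierarchy is witnessed by a congruence normal lattice. This answers a question of Magnien in the negative.

## 1. Introduction

A *chip-firing game* (CFG) consists of a finite directed multigraph and an initial distribution of chips on its vertices. A vertex of positive outdegree that holds at least as many chips as its outdegree may *fire*, sending one chip along each outgoing edge. We consider only games that terminate. Their reachable configurations, ordered by reachability, form an upper locally distributive (ULD) lattice [4, 10]. Its height is the total number of firings.

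Let $L(\mathrm{CFG})$ be the class of these lattices. Three subclasses arise by restricting the graph:

- $L(\mathrm{ACFG})$, from acyclic digraphs;
- $L(\mathrm{ASM})$, from undirected graphs with a distinguished sink that never fires (the abelian sandpile model);
- $L(\mathrm{ECFG})$, from connected Eulerian digraphs with such a sink.

Write $D$ for the finite distributive lattices and $L(\mathrm{MCFG})$ for the lattices of games on mutating graphs.

### Previous results

Building on Magnien, Phan and Vuillon [12], Magnien [11] proved
$$D\subsetneq L(\mathrm{ASM})\subsetneq L(\mathrm{CFG})=L(\mathrm{MCFG})\subsetneq \mathrm{ULD}.$$
The strongest later result I know is due to Pham and Phan [14]. They gave membership criteria, based on linear inequalities, and refined the chain to
$$D\subsetneq L(\mathrm{ACFG})\subsetneq L(\mathrm{ASM})\subsetneq L(\mathrm{CFG})\subsetneq \mathrm{ULD}.$$
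These separations rest on individual examples. They do not say how large the classes are, or how far from undirected a game may have to be.

A lattice is *congruence normal* if it is obtained from the one-element lattice by successively doubling convex sets [5]. In the conclusion of [11], Magnien asked whether every congruence normal lattice in $L(\mathrm{CFG})$ lies in $L(\mathrm{ASM})$.

### New results

Logarithms are in base 2. For a class $\mathcal C$, let $\#_n\mathcal C$ be the number of its lattices of height $n$, up to isomorphism. For comparison, Birkhoff's representation theorem and the enumeration of posets [9] give $\log\#_nD=(1/4+o(1))n^2$.

**Theorem 1.** As $n\to\infty$,
$$\begin{aligned}
\log\#_nL(\mathrm{ACFG})&=\tfrac13n^3-\Theta(n^2\log n),\\
\log\#_nL(\mathrm{ASM})&=\tfrac12n^3-\Theta(n^2\log n),\\
\log\#_nL(\mathrm{CFG})&=n^3-\Theta(n^2\log n),\\
\log\#_n\mathrm{ULD}&=(1+o(1))\binom n{\lfloor n/2\rfloor}.
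\end{aligned}$$

Thus each class in the chain is a vanishing fraction of the next. To first order in the exponent, the number of sandpile lattices is the square root of the number of chip-firing lattices.

Let $d(u,v)$ be the number of edges from $u$ to $v$. The *asymmetry* of a game is the number of unordered pairs $\{u,v\}$ of vertices, both of which fire, with $d(u,v)\ne d(v,u)$. Let $\operatorname{asym}(L)$ be the least asymmetry of a game generating $L$. The minimum is over all games, including those in which vertices fire repeatedly. Put
$$\mathcal L_q=\{L\in L(\mathrm{CFG}):\operatorname{asym}(L)\le q\}.$$
If $L$ has height $n$, then at most $n$ vertices fire, so $\operatorname{asym}(L)\le\binom n2$.

**Theorem 2.** Uniformly for integers $0\le q\le\binom n2$,
$$\log\#_n\mathcal L_q=\tfrac12n^3+qn-\Theta(n^2\log n).$$
Consequently there is a constant $c$ such that, for large $n$, all but a fraction $2^{-n^2}$ of the lattices of height $n$ in $L(\mathrm{CFG})$ satisfy
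$$\operatorname{asym}(L)\ge\binom n2-cn\log n.$$

Magnien's separation says that some lattice needs at least one asymmetric pair. Theorem 2 says that almost every lattice needs almost all pairs to be asymmetric.

**Theorem 3.** We have
$$L(\mathrm{ASM})=\mathcal L_0\subsetneq\mathcal L_1\subsetneq\mathcal L_2\subsetneq\cdots,\qquad \bigcup_q\mathcal L_q=L(\mathrm{ECFG})=L(\mathrm{CFG}).$$
More precisely, for all $q\ge1$ and $k\ge3$ there is a congruence normal lattice $L\in L(\mathrm{CFG})$ of height $5kq$ such that $\operatorname{asym}(L)=q$ and every interval of $L$ of height less than $k$ lies in $L(\mathrm{ACFG})$.

This answers Magnien's question negatively. It also shows that no finite list of forbidden intervals characterizes $L(\mathrm{ASM})$ within $L(\mathrm{CFG})$. The equality for Eulerian digraphs, a case raised in [14], is an easy by-product.

### Method

We translate games into networks of threshold functions, which is essentially the viewpoint of [14]. Threshold functions were counted by Zuev [16], using hyperplane arrangements and a theorem of Odlyzko [13]. For counts of threshold networks, see [2, 3].

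We follow Zuev's strategy, but two further ideas are needed. Symmetry couples the threshold functions of different vertices, and we handle this by a rank computation modulo 2 (Section 4). Also, a lattice records a threshold function only on reachable sets. We make all its values visible by adding $O(\log n)$ vertices (Section 5).

## 2. Games and threshold networks

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$.

An *antimatroid* on a finite set $E$ is a union-closed family of *feasible* sets that contains $\varnothing$ and $E$, in which every nonempty feasible $X$ has an element $e$ with $X-e$ feasible. If $X\subsetneq Y$ are feasible, then $X+e$ is feasible for some $e\in Y\setminus X$. Up to isomorphism, the ULD lattices of height $n$ are exactly the antimatroids on $n$ elements, ordered by inclusion [6]. The following fact is standard.

**Lemma 4.** Every order isomorphism between antimatroids is induced by a bijection of their ground sets. In particular, at most $n!$ antimatroids on $[n]$ give the same lattice.

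*Proof.* Let $M_e$ be the largest feasible set avoiding $e$. Its only upper cover is $M_e+e$. Conversely, suppose $X+e$ is the only upper cover of $X$. Then $X=M_e$, since otherwise $X$ would have an upper cover inside $M_e$. So $e\mapsto M_e$ is a bijection onto the feasible sets with exactly one upper cover. Finally, $e\in X$ if and only if $X\not\subseteq M_e$. ∎

A *network* $N$ on $E$ consists of integer weights $w(u,v)\ge0$, with $w(v,v)=0$, and integer thresholds $t(v)$. Put $w(X,v)=\sum_{u\in X}w(u,v)$. The *rule* of $v$ is the inequality $w(X,v)\ge t(v)$.

Let $\mathcal A(N)$ be the family of sets that can be built from $\varnothing$ by repeatedly adding an element whose rule holds. We call $N$ *live* if $E\in\mathcal A(N)$. Since weights are nonnegative, $\mathcal A(N)$ is then an antimatroid, and for feasible $X$ and $v\notin X$,
$$X+v\in\mathcal A(N)\iff w(X,v)\ge t(v).\tag{1}$$

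The *arcs* of $N$ are the ordered pairs of positive weight. The network is *acyclic* if its arcs form no directed cycle. Its *asymmetry* is the number of pairs $\{u,v\}$ with $w(u,v)\ne w(v,u)$, and it is *symmetric* if this number is 0.

The next two lemmas are versions of constructions in [11, 12, 14]. We prove them because we need to track the weights.

**Lemma 5.** If $N$ is live, then $\mathcal A(N)$ is generated by a game with the same asymmetry as $N$, and it lies in $L(\mathrm{ECFG})$. It lies in $L(\mathrm{ASM})$ if $N$ is symmetric, and in $L(\mathrm{ACFG})$ if $N$ is acyclic.

*Proof.* Choose an integer $K$ with $K>|t(v)|+\sum_u(w(u,v)+w(v,u))$ for every $v$. Put $w(u,v)$ edges from $u$ to $v$. Add a sink $\bot$, and enough edges from each $v$ to $\bot$ to make its outdegree $K$. Place $K-t(v)$ chips on $v$.

Suppose that exactly the vertices of $X$ have fired, once each. A vertex $v\notin X$ holds $K-t(v)+w(X,v)$ chips, so it can fire exactly when its rule holds. A vertex $v\in X$ holds $w(X,v)-t(v)<K$ chips and cannot fire again. So the game generates $\mathcal A(N)$.

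The claims about asymmetry, symmetry and acyclicity are immediate. For the Eulerian claim, add $K-w(E,v)$ edges from $\bot$ to each $v$, keeping $\bot$ as the distinguished sink. Every $v\in E$ now has indegree and outdegree $K$, so $\bot$ is balanced too. ∎

For the converse we use standard facts about terminating games [4, 10]. Each vertex $v$ fires the same number $n_v$ of times in every maximal firing sequence. A reachable configuration determines its *firing vector* $p$, which records how often each vertex has fired. Reachability is the coordinatewise order on firing vectors.

Let $V=\{v:n_v>0\}$, let $\sigma$ be the initial configuration, and let $d^+(v)$ be the outdegree of $v$. At a firing vector $p$ with $p_v=i-1$, the vertex $v\in V$ can fire exactly when
$$\sum_{u\in V-v}d(u,v)\,p_u\ \ge\ \tau(v,i),\tag{2}$$
where $\tau(v,i)=d^+(v)+(i-1)(d^+(v)-d(v,v))-\sigma(v)$.

**Lemma 6.** For every game there is a live network on $\{(v,i):v\in V,\ 1\le i\le n_v\}$ such that:

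- its feasible sets are the sets $X_p=\{(v,i):i\le p_v\}$, where $p$ is a firing vector;
- $w((u,j),(v,i))=d(u,v)$ whenever $u\ne v$.

The network can be chosen symmetric if the game has asymmetry 0. It can be chosen acyclic if the game is acyclic.

*Proof.* Choose a positive integer $M$ exceeding $\sum_{u\ne v}d(u,v)n_u-\tau(v,i)$ for all $(v,i)$. Set $t(v,1)=\tau(v,1)$. For $i\ge2$ set
$$t(v,i)=\tau(v,i)+M,\qquad w((v,i-1),(v,i))=M.$$
For the symmetric version, also set $w((v,i),(v,i-1))=M$. All other weights between copies of one vertex are 0.

Consider a set $X_p$. An element $(v,i)$ with $i>p_v+1$ receives no weight from other copies of $v$, so its rule fails by the choice of $M$. For $i=p_v+1\le n_v$, the rule is exactly (2). The claim follows by induction on the size of the set. ∎

Lemmas 5 and 6 give $\mathcal L_0=L(\mathrm{ASM})$ and $L(\mathrm{ECFG})=L(\mathrm{CFG})$.

## 3. Upper bounds

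We use the classical fact that, for $H\ge\delta\ge1$, at most $H$ hyperplanes divide a real space of dimension at most $\delta$ into at most
$$\sum_{j\le\delta}\binom Hj\le(eH/\delta)^\delta\tag{3}$$
open regions.

Consider a game with $n$ firings and asymmetry at most $q$. Number its firing vertices. There are at most $2^n$ choices for the sequence $(n_v)$ and at most $2^{n^2}$ for the set of asymmetric pairs. Fix both.

The lattice is then determined by the truth values of (2) for all $v$ and all integer vectors $p$ with $0\le p_u\le n_u$ and $p_v<n_v$. There are at most $n\prod_u(n_u+1)\le n2^n$ such inequalities. They are linear in the unknowns $d(u,v)$ and $\tau(v,i)$. After identifying $d(u,v)$ with $d(v,u)$ on symmetric pairs, the number of unknowns is at most
$$\delta=\binom n2+q+n,\qquad n^2/2\le\delta\le n^2.$$

Lowering every $\tau(v,i)$ by $1/2$ preserves all truth values and moves the point off all the hyperplanes. So (3) bounds the number of truth patterns, and
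$$\log\#_n\mathcal L_q\le\delta\,(n-\log n+\log 2e)+n^2+n\le\tfrac12n^3+qn-\tfrac12n^2\log n+O(n^2).\tag{4}$$

Let $T_j$ be the number of Boolean functions of $j$ variables defined by an inequality $\sum w_i\xi_i\ge t$ with integers $w_i\ge0$ and $t$. The same argument gives $T_j\le(e2^j/(j+1))^{j+1}$.

An acyclic network can be numbered so that the rule of each element involves only earlier elements. Hence, by Lemma 6,
$$\log\#_nL(\mathrm{ACFG})\le\sum_{j<n}\log T_j\le\tfrac13n^3-\tfrac12n^2\log n+O(n^2).\tag{5}$$

## 4. Counting networks with symmetry constraints

We use two published results.

**Fact A** (Zaslavsky [15], as used by Zuev [16]). A finite arrangement of hyperplanes through the origin of a real vector space has at least as many open regions as flats. Here a *flat* is an intersection of some of the hyperplanes.

Indeed, the number of regions is the sum over all flats of the absolute value of the Möbius function, and each term is a positive integer.

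**Fact B** (Odlyzko [13] for $k\le m-10m/\ln m$; Kahn, Komlós and Szemerédi [8] in the stated range). There is a constant $C$ such that the following holds uniformly for $k\le m-C$. If $\varepsilon_1,\dots,\varepsilon_k$ are independent and uniform in $\{\pm1\}^m$, then the probability that their real span contains a vector of $\{\pm1\}^m$ other than the $\pm\varepsilon_j$ is $O(m^3(3/4)^m)$.

The *table* of a network on $[m]$ is the list of truth values of $w(X,v)\ge t(v)$ for all $v$ and all $X\subseteq[m]-v$, feasible or not. For a simple graph $Q$ on $[m]$, a *$Q$-network* is a network with $w(u,v)=w(v,u)$ whenever $uv$ is not an edge of $Q$. It need not be live.

**Proposition 7.** If $Q$ has minimum degree at least $\rho\ge0$, then the number of tables of $Q$-networks is at least
$$2^{m^2(m+\rho)/2-O(m^2\log m)}.$$
The implied constant is absolute.

*Proof.* Assume $m$ is large. Work in the real space whose coordinates are the thresholds and the weights, where $w(u,v)$ and $w(v,u)$ are the same coordinate if $uv\notin Q$. Consider the arrangement of kernels of the linear forms
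$$\ell_{v,X}=w(X,v)-t(v),\qquad X\subseteq[m]-v.$$

Put $k=\lfloor(m+\rho-3)/2-3\log m\rfloor$. Since $\rho\le m-1$, we have $1\le k\le m-C$. For each $v\in[m]$ and $j\in[k]$, choose $X_{v,j}\subseteq[m]-v$ uniformly and independently. Call the $k$ forms $\ell_{v,X_{v,j}}$ the *sample at $v$*.

*Step 1. With probability $1-o(1)$, both of the following hold for every $v$.*

(a) The span of the sample at $v$ contains no form $\ell_{v,X}$ outside that sample.

(b) The $(m-1)k$ forms sampled at the other vertices are linearly independent, even after all thresholds and all weights involving $v$ are set to zero.

For (a), let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. Apply the linear isomorphism
$$w(u,v)\mapsto2e_u\quad(u\ne v),\qquad t(v)\mapsto\sum_{u\ne v}e_u-e_v.$$
It sends $\ell_{v,X}$ to the vector equal to $+1$ on $X+v$ and $-1$ elsewhere. Multiplying the sampled vectors by independent random signs makes them uniform in $\{\pm1\}^m$ and does not change their span. Fact B and a union bound over $v$ give (a).

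For (b), it suffices to prove independence modulo 2. A candidate dependence is specified by a nonempty set $S\subseteq[m]-v$ and nonempty sets $J_u\subseteq[k]$ for $u\in S$. For a given $S$ of size $s$ there are at most $2^{ks}$ candidates.

Fix a candidate. The vectors $\eta_u=\sum_{j\in J_u}\mathbf 1_{X_{u,j}}$, for $u\in S$, are independent and uniform in $\mathbb F_2^{[m]-u}$. The candidate is a dependence exactly when the form
$$\sum_{u\in S}\ \sum_{z\ne u,v}\eta_u(z)\,w(z,u)$$
vanishes modulo 2. Distinct coordinates occurring in this sum have independent uniform coefficients, because they involve disjoint sets of the bits $\eta_u(z)$.

Let $e_Q(S)$ be the number of edges of $Q$ inside $S$. The degree condition gives $2e_Q(S)\ge s(\rho-m+s)$. So the number of distinct coordinates occurring is
$$s(m-1-s)+\binom s2+e_Q(S)\ \ge\ s\,\frac{m+\rho-3}{2}\ \ge\ s(k+3\log m).$$
Hence (b) fails for a given $v$ with probability at most $\sum_{s\ge1}\binom msm^{-3s}=O(m^{-2})$. A union bound over $v$ completes Step 1.

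*Step 2. There are many flats.* Call the whole sample *good* if (a) and (b) hold for all $v$. Suppose that $\ell_{v,X}$ lies in the span of a good sample. Write it as a linear combination of the sampled forms, and set all thresholds and all weights involving $v$ to zero. This kills $\ell_{v,X}$ and the sample at $v$. By (b), all the other coefficients are zero. By (a), $\ell_{v,X}$ is then itself a sampled form.

So the span of a good sample determines the set of forms sampled at each vertex, and these forms are distinct by (b). At most $(k!)^m$ good samples therefore share a span. Distinct spans give distinct flats. By Fact A, the number of regions is at least
$$\frac{2^{(m-1)mk}}{2\,(k!)^m}=2^{m^2(m+\rho)/2-O(m^2\log m)}.$$

*Step 3. Positive weights.* Fix a weight coordinate $\omega$. Replace $\omega$ by $-\omega$, and replace $t(v)$ by $t(v)-\omega$ for each of the one or two vertices $v$ in whose rule $\omega$ occurs. If $\omega=w(u,v)$, this linear involution exchanges $\ell_{v,X}$ with $\ell_{v,X\triangle\{u\}}$. It fixes the forms at vertices whose rule does not involve $\omega$. So it permutes the regions.

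These involutions commute and generate a group of order at most $2^{m^2}$. Every region contains a point with all weights nonzero. Hence every orbit of regions contains a region that meets the open cone of positive weights. So at least a fraction $2^{-m^2}$ of the regions meet this cone.

Each such intersection is a nonempty open cone and thus contains an integer point. This point is a $Q$-network, and different regions give different tables. ∎

## 5. From tables to lattices

Different tables may give the same feasible sets. The next lemma removes this difficulty.

**Lemma 8.** Let $n$ be large, $s=\lceil2\log n\rceil$ and $m=n-s$. Every network $N$ on $[m]$ extends to a live network $N'$ on $[n]$ such that $\mathcal A(N')$ determines the table of $N$. The extension can be chosen to preserve the asymmetry, or alternatively to preserve acyclicity.

*Proof.* Let $Z=[n]\setminus[m]$. Since $\binom s{\lfloor s/2\rfloor}\ge2^s/(s+1)\ge m$, we can fix distinct sets $Z_1,\dots,Z_m\subseteq Z$ of size $\lfloor s/2\rfloor$, independently of $N$.

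Give every element of $Z$ threshold 0. For $v\in[m]$ and $z\in Z_v$, set $w(z,v)=\max(t(v),0)$. To preserve the asymmetry, set $w(v,z)=w(z,v)$. To preserve acyclicity, set $w(v,z)=0$ instead. All other new weights are 0.

Elements of $Z$ can always be added, and any one element of $Z_v$ allows $v$ to be added. Thus $N'$ is live.

Fix $v\in[m]$ and $X\subseteq[m]-v$, and put $Y=(Z\setminus Z_v)\cup X$. For each $u\in X$, the set $Z_u$ meets $Z\setminus Z_v$. So $Y$ is feasible. Also $w(Y,v)=w(X,v)$. By (1), $Y+v$ is feasible if and only if $w(X,v)\ge t(v)$. ∎

**Proof of Theorem 2.** Take $m$ as in Lemma 8, and put $h=\min(\lfloor q/m\rfloor,\lfloor(m-1)/2\rfloor)$. Let $Q$ join two elements of $\mathbb Z/m$ when their cyclic distance is between 1 and $h$. This graph is $2h$-regular and has $mh\le q$ edges.

Choose one $Q$-network for each table, and apply Lemma 8. The resulting antimatroids on $[n]$ are distinct, and they lie in $\mathcal L_q$ by Lemma 5. Proposition 7 and Lemma 4 give
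$$\log\#_n\mathcal L_q\ge\tfrac12m^3+hm^2-O(n^2\log n).$$

We have $m=n-O(\log n)$. Since $q\le\binom n2$, we also have $hm\ge q-O(n\log n)$, whichever term attains the minimum defining $h$. So
$$\log\#_n\mathcal L_q\ge\tfrac12n^3+qn-O(n^2\log n).$$
Together with (4), this proves the formula. For the last assertion of the theorem, compare $q=\binom n2$ with $q=\lfloor\binom n2-cn\log n\rfloor$ for a large constant $c$. ∎

**Proof of the first three formulas of Theorem 1.** The formulas for $L(\mathrm{ASM})$ and $L(\mathrm{CFG})$ are the cases $q=0$ and $q=\binom n2$ of Theorem 2.

If $Q$ is complete on $j+1$ vertices, the number of tables is $T_j^{\,j+1}$. So Proposition 7 recovers the known estimate $\log T_j\ge j^2-O(j\log(j+2))$; compare [8].

The networks on $[m]$ in which each rule involves only earlier elements are acyclic, and they have $\prod_{j<m}T_j$ different tables. Lemmas 8, 5 and 4 now give
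$$\log\#_nL(\mathrm{ACFG})\ge\sum_{j<m}\log T_j-\log n!\ge\tfrac13n^3-O(n^2\log n).$$
The upper bound is (5). ∎

## 6. The number of ULD lattices

Alekseev [1] proved that the logarithm of the number of intersection-closed families on $[n]$ is $(1+o(1))\binom n{\lfloor n/2\rfloor}$; see also [7]. By complementation the same holds for union-closed families. This gives the upper bound in the last formula of Theorem 1.

For the lower bound, fix $k$, let $n$ be large, and put $B=[n]\setminus[k]$. Write each nonempty subset of $[k]$ as an increasing word. List these subsets in dictionary order as $S_1,\dots,S_{2^k-1}$, so that a proper prefix precedes the word itself. This order has two properties:

1. $S-\max S$ is empty or precedes $S$.
2. If $S\subsetneq R$ and $\max R\in S$, then $R$ precedes $S$.

For the second, note that the two words first differ where $R$ has the letter $\min(R\setminus S)$ and $S$ has a larger letter.

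Put $h_j=\lfloor|B|/2\rfloor+j$. Let $\mathcal U(S_j)$ consist of all subsets of $B$ of size greater than $h_j$, together with an arbitrary family of subsets of size $h_j$. Put $\mathcal U(\varnothing)=2^B$. These families are up-sets, and
$$\mathcal U(\varnothing)\supseteq\mathcal U(S_1)\supseteq\mathcal U(S_2)\supseteq\cdots.$$
Define
$$\mathcal A=\{S\cup Y:\ S\subseteq[k],\ Y\in\mathcal U(S)\}.$$

We check that $\mathcal A$ is an antimatroid. It contains $\varnothing$ and $[n]$. From a nonempty member $S\cup Y$ we can remove $\max S$ if $S\ne\varnothing$, by property 1, and any element if $S=\varnothing$.

For union-closure, take members $S\cup Y$ and $S'\cup Y'$, and put $R=S\cup S'$. The case $R=\varnothing$ is trivial. Otherwise we may assume $\max R\in S$. By property 2, $Y\in\mathcal U(S)\subseteq\mathcal U(R)$, so $Y\cup Y'\in\mathcal U(R)$.

Different choices give different antimatroids. The logarithm of the number of choices is
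$$\sum_{j=1}^{2^k-1}\binom{n-k}{h_j}=(1-2^{-k}+o(1))\binom n{\lfloor n/2\rfloor}.$$
Dividing the number of choices by $n!$ does not affect this estimate. Since $k$ is arbitrary, Theorem 1 follows. ∎

## 7. The strict hierarchy and Magnien's question

The equalities in Theorem 3 were proved in Section 2. It remains to construct the lattices.

Fix $k\ge3$. Define a network $N_k$ on the $5k$ elements $a_i,b_i,r_i,x_i,y_i$, for $i\in\mathbb Z/k$. We use the same letters for the indicators of membership in a set. The elements $a_i$ and $b_i$ have threshold 0 and no incoming arcs. The other rules are
$$\begin{aligned}
x_i:\quad&a_i+r_i\ge2,\\
y_i:\quad&b_i+r_i\ge2,\\
r_i:\quad&9(a_i+b_i)+4(a_{i-1}+b_{i-1})+(a_{i+1}+b_{i+1})+2(r_{i+1}+x_{i+1}+y_{i+1})\ge9.
\end{aligned}$$
This network is live. Let $L$ be the antimatroid of $q$ disjoint copies of $N_k$. It has height $5kq$, and it lies in $L(\mathrm{CFG})$ by Lemma 5.

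### 7.1. The feasible sets

Define the monotone Boolean function
$$\varphi_i=a_i\vee b_i\vee\big[(a_{i-1}\vee b_{i-1})\wedge(x_{i+1}\vee y_{i+1})\big]\vee\big[a_{i-1}\wedge b_{i-1}\wedge(a_{i+1}\vee b_{i+1})\big].$$
It involves none of the $r_j$. We claim that a set is feasible in $N_k$ exactly when, for all $i$,
$$x_i\Rightarrow a_i\wedge r_i,\qquad y_i\Rightarrow b_i\wedge r_i,\qquad r_i\Rightarrow\varphi_i.\tag{6}$$

We first show that, on a set satisfying (6), the rule of $r_i$ is equivalent to $\varphi_i$. If $a_i\vee b_i$ holds, both are true. Otherwise $\varphi_{i+1}$ reduces to $a_{i+1}\vee b_{i+1}$. Then, by (6), the quantity
$$\beta=a_{i+1}+b_{i+1}+2(r_{i+1}+x_{i+1}+y_{i+1})$$
satisfies
$$\beta\le8,\qquad\beta\ge5\iff x_{i+1}\vee y_{i+1},\qquad\beta\ge1\iff a_{i+1}\vee b_{i+1}.$$
These three statements give the equivalence when $a_{i-1}+b_{i-1}$ equals 0, 1 and 2 respectively.

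By induction on size, every feasible set therefore satisfies (6). Conversely, a set satisfying (6) can be built in the following order: its elements $a_i,b_i$; its elements $r_i$ for which $a_i\vee b_i$ holds; its elements $x_i,y_i$; and its remaining elements $r_i$. Every intermediate set satisfies (6), and every step obeys the rules. This proves the claim.

### 7.2. $L$ is congruence normal

Doubling a convex subset $C$ of a lattice replaces $C$ by $C\times\{0,1\}$ with the product order. All other comparisons are inherited from the original lattice. The result is again a lattice [5].

Let $\mathcal F$ be a family of sets that is a lattice under inclusion. Suppose $\mathcal F=\mathcal I\cup\mathcal U$, where $\mathcal I$ is a down-set and $\mathcal U$ is an up-set of $\mathcal F$. For a new element $e$, the family
$$\mathcal I\cup\{X+e:X\in\mathcal U\}$$
is the doubling of the convex set $\mathcal I\cap\mathcal U$. Indeed, an inclusion $X\subseteq Y$ fails to lift only for the pair $X+e$, $Y$ with $X\in\mathcal U$ and $Y\in\mathcal I$. In that case both $X$ and $Y$ lie in $\mathcal I\cap\mathcal U$.

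Starting from $\{\varnothing\}$, apply this operation as follows, treating the $q$ copies one after another.

1. Add each $a_i$ and $b_i$, with $\mathcal I=\mathcal U=\mathcal F$.
2. Add each $x_i$, with $\mathcal I=\mathcal F$ and $\mathcal U=\{X:a_i\in X\}$. Add each $y_i$ in the same way, using $b_i$.
3. Add each $r_i$, with $\mathcal I=\{X:x_i,y_i\notin X\}$ and $\mathcal U=\{X:\varphi_i\text{ holds}\}$.

In step 3 we have $\mathcal I\cup\mathcal U=\mathcal F$, because $x_i\vee y_i$ implies $a_i\vee b_i$. These steps impose exactly the conditions (6). So they produce $L$.

### 7.3. The lower bound $\operatorname{asym}(L)\ge q$

As in Magnien's separating example, we force a cycle of strict inequalities. Take any game generating $L$, and let $(w',t')$ be its network from Lemma 6. By Lemma 4 we may identify the ground set of this network with that of $L$, so that the feasible sets agree.

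In one copy of $N_k$, consider the feasible sets
$$\begin{aligned}
P_1&=\{a_{i+1},r_{i+1},x_{i+1},a_{i-1}\},&F_1&=\{a_{i+1},b_{i+1},r_{i+1},x_{i+1},y_{i+1}\},\\
P_2&=\{b_{i+1},r_{i+1},y_{i+1},b_{i-1}\},&F_2&=\{a_{i-1},b_{i-1},r_{i-1}\}.
\end{aligned}$$
In $N_k$, the left side of the rule of $r_i$ equals 9 on $P_1,P_2$ and 8 on $F_1,F_2$. So $r_i$ can be added to the first two sets and not to the last two. By (1),
$$w'(P_1,r_i)+w'(P_2,r_i)\ge2t'(r_i)>w'(F_1,r_i)+w'(F_2,r_i).$$
Cancelling common terms leaves
$$w'(r_{i+1},r_i)>w'(r_{i-1},r_i).$$
Summing over $i$ shows that $w'(r_{i+1},r_i)\ne w'(r_i,r_{i+1})$ for some $i$. This holds in each of the $q$ copies.

Finally, the $kq$ elements of type $r$ are firings of distinct vertices of the game. Indeed, if two of them were firings of the same vertex, every feasible set containing the later one would contain the earlier one. But each set $\{a_i,r_i\}$ is feasible. By Lemma 6, the weights between these elements are therefore edge multiplicities of the game, and we have found $q$ distinct asymmetric pairs.

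### 7.4. The upper bound $\operatorname{asym}(L)\le q$

By Lemma 5 it suffices to realize $\mathcal A(N_k)$ by a network of asymmetry 1.

For $0\le i<k$, multiply the rule of $r_i$ by $3^i$, and the rules of $x_i$ and $y_i$ by $3^k$. The network has no pair of opposite arcs. For every arc except $r_0\to r_{k-1}$, add the opposite arc with the same weight. The result has asymmetry 1. The new arcs do not change the feasible sets, for the following reasons.

- The elements $a_i$ and $b_i$ still have threshold 0.
- Each $x_i$ or $y_i$ receives one new arc, from $r_{i-1}$, of weight less than $3^k$. Its threshold and its other incoming weights are multiples of $3^k$. So its rule defines the same Boolean function.
- Consequently $x_i$ and $y_i$ still cannot precede $r_i$, and the new arcs from them to $r_i$ have no effect.
- The only remaining new arcs are $r_{i-1}\to r_i$ for $1\le i<k$, of weight $2\cdot3^{i-1}<3^i$. The threshold and all other incoming weights of $r_i$ are multiples of $3^i$, so these arcs have no effect either.

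Thus $\operatorname{asym}(L)=q$.

### 7.5. Short intervals

An interval $[X,Y]$ of $L$ is isomorphic to the antimatroid of the live network on $Y\setminus X$ with the original weights and with thresholds $t(v)-w(X,v)$.

In $N_k$, no arc enters $a_i$ or $b_i$. The arcs among the other elements go from $r_i$ to $x_i,y_i$, and from $r_i,x_i,y_i$ to $r_{i-1}$. So every directed cycle contains all $k$ elements $r_i$ of its copy. If $|Y\setminus X|<k$, the restricted network is therefore acyclic, and $[X,Y]\in L(\mathrm{ACFG})$ by Lemma 5.

This completes the proof of Theorem 3. ∎

## References

1. V. B. Alekseev, On the number of intersection semilattices (in Russian), *Diskret. Mat.* 1 (1989).
2. P. Baldi, Neural networks, orientations of the hypercube, and algebraic threshold functions, *IEEE Trans. Inform. Theory* 34 (1988).
3. P. Baldi and R. Vershynin, On neuronal capacity, *Advances in Neural Information Processing Systems* 31 (2018).
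4. A. Björner and L. Lovász, Chip-firing games on directed graphs, *J. Algebraic Combin.* 1 (1992), 305–328.
5. A. Day, Congruence normality: the characterization of the doubling class of convex sets, *Algebra Universalis* 31 (1994).
6. P. H. Edelman, Meet-distributive lattices and the anti-exchange closure, *Algebra Universalis* 10 (1980).
7. N. Pippenger, Entropy and enumeration, Technical Report TR-98-02, University of British Columbia (1998).
8. J. Kahn, J. Komlós and E. Szemerédi, On the probability that a random ±1-matrix is singular, *J. Amer. Math. Soc.* 8 (1995), 223–240.
9. D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of partial orders on a finite set, *Trans. Amer. Math. Soc.* 205 (1975).
10. M. Latapy and H. D. Phan, The lattice structure of chip firing games and related models, *Physica D* 155 (2001), 69–82.
11. C. Magnien, Classes of lattices induced by chip firing (and sandpile) dynamics, arXiv:math/0201131.
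12. C. Magnien, H. D. Phan and L. Vuillon, Characterization of lattices induced by (extended) chip firing games, *DMTCS Proceedings* AA (2001), 229–244.
13. A. M. Odlyzko, On subspaces spanned by random selections of ±1 vectors, *J. Combin. Theory Ser. A* 47 (1988).
14. T. V. Pham and T. H. D. Phan, Lattices generated by Chip Firing Game models: criteria and recognition algorithm, arXiv:1205.6256.
15. T. Zaslavsky, *Facing up to arrangements*, Mem. Amer. Math. Soc. 154 (1975).
16. Yu. A. Zuev, Asymptotics of the logarithm of the number of threshold functions of the algebra of logic, *Soviet Math. Dokl.* 39 (1989).
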